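\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\setenumerate[1]{label={(\roman*)}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\sy}{\mathrm{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
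\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}

\title{A universal reduction principle for exceedances\\ of long memory linear time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a reduction principle for the exceedance counts behind serial tail dependence estimators in long memory linear time series. It holds at every threshold, for light and heavy tails alike, and without any regularity of the tail. Up to a negligible error, the count is a sum of independent block counts, as under mixing, plus a multiple of the sample mean. The innovations need only a local lower bound on their law and slightly more integrability than the existence of the series requires. It follows that every limit law, under any normalization at least as large as the one for independent data, is infinitely divisible. When all moments are finite, we obtain a central limit theorem with explicit variance at all polynomial levels. In that case we also find the rate and the limit of the tail dependence estimator with a sample quantile as threshold. The proof combines a Harnack inequality for rare events with the Harris inequality, and bounds the error by the unknown fluctuations of the count itself.
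\end{abstract}

\section{Introduction}

Estimators of serial tail dependence are built from counts. Let $(X_t)$ be a stationary time series with windows $\bX_t=[X_t,\ldots,X_{t-T+1}]$, and let $A_n\subset\RR^T$ be sets that typically move out to infinity. Put
\[
S_n\ :=\ \sum_{t=1}^n\ind\{\bX_t\in A_n\}\,,\qquad \mu_n\ :=\ \EE[S_n]\,.
\]
The empirical extremogram of Davis and Mikosch~\cite{DM} is a ratio of two such counts. Their limit theory rests on one of two approximations.

Under mixing conditions, $S_n$ is replaced by a sum of independent block counts. This gives compound Poisson limits when $\mu_n$ is bounded~\cite{HHL} and, under further conditions on the clusters, normal limits when $\mu_n\to\infty$~\cite{RLH,DM,DR}.

For long memory linear time series, $S_n-\mu_n$ is replaced by a multiple of $\sum_{t\le n}X_t$. For a fixed set this is the reduction principle of Ho and Hsing~\cite{HH} and Koul and Surgailis~\cite{KS}. Kulik~\cite{Ku} used it for sums of sufficiently many extreme order statistics. Scheffel, Oesting and Stupfler extended it to growing thresholds~\cite{SOS1} and then, for regularly varying tails, to the extremogram~\cite{SOS2}. These results need the threshold to be so low that the sample mean dominates. In~\cite{SOS2}, it may grow at most like a small power of $n$.

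There are signs that other effects compete with the sample mean. For Gaussian processes, Berman~\cite{Be} obtained normal limits at slowly rising levels and compound Poisson limits at the level of the maximum. Dichotomies between short and long memory behavior are known for tail empirical processes of stochastic volatility models~\cite{KuS} and for kernel density estimators~\cite{WM}. For fixed functions, single large innovations can produce stable limits~\cite{Su}. This leaves a basic question open: what are the fluctuations of $S_n$ made of, for a general long memory linear time series at a general threshold?

We show that the two classical approximations, added together, account for everything:
\begin{equation}\label{eq:intro}
S_n\ =\ \sum_{i=1}^{N}Z_{n,i}\ +\ \lambda_n^*\sum_{t=1}^nX_t\ +\ o_\PP(b_n)\,.
\end{equation}
Here the $Z_{n,i}$ are independent copies of the count over $\lfloor n/N\rfloor$ observations, $N\to\infty$, and $\lambda_n^*$ is deterministic. The sequence $b_n\ge1\lor\sqrt{\mu_n}$ is \emph{any} normalization that makes the suitably centered count tight. The sets $A_n$ are arbitrary increasing sets, so the threshold may be fixed, intermediate, or at the level of the maximum. The innovations may be bounded, lognormal, of infinite variance, or outside every domain of attraction.

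We draw the following consequences, where $d$ is the memory parameter.
\begin{enumerate}
\item All limit laws of $S_n$ under these normalizations are infinitely divisible. For finite variance, we give a necessary and sufficient condition for the limit to be normal.
\item For finite variance, the independent blocks alone suffice if $\mu_n\le n^{1-2d-\eta}$ for some $\eta>0$, whatever the tail. The exponent $1-2d$ is optimal.
\end{enumerate}
For innovations with all moments finite, the same tools give explicit results.
\begin{enumerate}[resume]
\item The count is asymptotically normal whenever $n^\eta\le\mu_n\le n^{1-\eta}$. Its variance is the sum of the usual short memory and long memory expressions.
\item With a sample quantile as threshold, the sample mean cancels from the tail dependence estimator. For heavy tails this cancellation was found in~\cite{SOS2}, where the true rate was left open. We answer the light-tailed version of that question: the short memory limit holds up to $n^{2-4d-\eta}$ joint exceedances.
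\end{enumerate}

The proofs in~\cite{KS,SOS1,SOS2} bound the remainder by an explicit power of $n$. This cannot give~\eqref{eq:intro}, because the order of $b_n$ is unknown in our generality. Instead we show that the delicate part of the remainder responds to each innovation less than a monotone version of $S_n$ does. The Harris inequality~\cite{Ha} turns this into a comparison of fluctuations. Three ingredients are borrowed. Dominating a non-monotone function by a monotone one is an idea of Newman~\cite{Ne}. Extracting a smooth component from the innovations follows Bally and Caramellino~\cite{BC}. Separating a martingale part from a conditional mean follows Wu and Mielniczuk~\cite{WM}.

Section~\ref{sec:model} states the assumptions, and Section~\ref{sec:red} the reduction principle. Section~\ref{sec:clt} contains the limit theory for deterministic sets, and Section~\ref{sec:rect} treats random thresholds. All proofs are in the supplementary material.

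\section{Model and main assumptions}\label{sec:model}

\subsection{Notation}

The window length $T\ge1$ is fixed. Vectors $\bx=[x_\ell]_\ell\in\RR^T$ are indexed by $\ell\in\{0,\ldots,T-1\}$. We write $|\bx|$ for the maximum norm, $\one$ for the vector of ones, and $\|\cdot\|_s$ for the norm of $L^s(\PP)$. The constant in $\lesssim$ never depends on $n$ or on the sets under consideration. Time intervals are intervals of integers.

For a random variable $Y$ with independent copy $Y'$, we put $Y^\sy=Y-Y'$ and $D(Y)=\EE|Y-\EE Y|$, and $\med Y$ denotes a median. We write $Y_n=O_\sy(x_n)$ if $Y_n^\sy=O_\PP(x_n)$, or equivalently if $Y_n-\med Y_n=O_\PP(x_n)$.

\subsection{Assumptions on the model}

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d.\ copies of $\varepsilon$, let $\FF_t=\sigma(\varepsilon_s:s\le t)$, and let $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$. With $a_j=0$ for $j<0$, we put
\[
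\ba_j\ :=\ [a_{j-\ell}]_\ell\,,\qquad \bX_t\ =\ \sum_{j\ge0}\ba_j\varepsilon_{t-j}\,,\qquad \Sigma_n\ :=\ \sum_{t=1}^nX_t\,.
\]

\begin{assumption}[Long memory]\label{asu:coef}
There are $d\in(0,1/2)$ and $c_a\neq0$ such that $j^{1-d}a_j\to c_a$.
\end{assumption}

\begin{assumption}[Innovations]\label{asu:inn}
One has $\EE[\varepsilon]=0$ and $\EE|\varepsilon|^r<\infty$ for some $r\in(1/(1-d),2]$. On some nonempty open interval, the law of $\varepsilon$ dominates a positive multiple of Lebesgue measure.
\end{assumption}

We set $\kappa:=1-d-1/r>0$. If $\EE[\varepsilon^2]<\infty$, then $n^{-1-2d}\Var\Sigma_n$ tends to some $\sigma^2>0$, and $n^{-d-1/2}\Sigma_n\to_d\mathcal N(0,\sigma^2)$; see~\cite{Da}.

\begin{remark}[Assumptions~\ref{asu:coef} and~\ref{asu:inn}]
By the Borel--Cantelli lemma, the series defining $X_t$ diverges unless $\EE|\varepsilon|^{1/(1-d)}<\infty$. So the moment condition is close to necessary. The last condition holds for any density that is continuous and positive at one point. In particular, the model of~\cite{SOS2} is covered, and its symmetry, smoothness and regular variation conditions are not used.
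\end{remark}

\subsection{Assumptions on the sets and the normalization}

\begin{definition}[Increasing sets]
A Borel set $A\subset\RR^T$ is increasing if $A+[0,\infty)^T\subset A$. We put $G_A(\by):=\PP[\bX_0+\by\in A]$ and
\[
p(A):=G_A(\mathbf 0)\,,\qquad \lambda(A):=\one^\top\nabla G_A(\mathbf 0)\,,\qquad S_n(A):=\sum_{t=1}^n\ind\{\bX_t\in A\}\,.
\]
For a sequence $(A_n)$ we write $p_n$, $\lambda_n$, $S_n$ and $\mu_n=np_n$.
\end{definition}

The gradient exists by Lemma~\ref{lem:harnack}. For $A=\{x_0>u\}$, one has $\lambda(A)=f_{X_0}(u)$, the marginal density. The rectangular sets of~\cite{SOS2} are increasing, and so are the events that a maximum or a sum over the window exceeds a level.

\begin{definition}[Admissible normalization]
A sequence $(b_n)$ is admissible for $(A_n)$ if $b_n\ge1\lor\sqrt{\mu_n}$ and $(S_n-c_n)/b_n$ is tight for some real numbers $c_n$.
\end{definition}

For rare events, $\sqrt{\mu_n}$ is the normalization for independent data. The choice $b_n=1\lor\sqrt{\mu_n}\lor D(S_n)$ is always admissible.

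\section{Universal reduction principle}\label{sec:red}

For an integer $N\le n$, let $m=\lfloor n/N\rfloor$ and $I_i=((i-1)m,im]$ for $i=1,\ldots,N$. Build the series $X^{(i)}$ like $X$, but replace the innovations up to time $(i-1)m$ by fresh independent copies, drawn anew for each $i$. The block counts
\[
Z_{n,i}\ :=\ \sum_{t\in I_i}\ind\{\bX_t^{(i)}\in A_n\}\,,\qquad i=1,\ldots,N\,,
\]
are independent copies of $S_m(A_n)$. The construction of $X^{(i)}$ does not depend on the sets.

The idea of the proof is as follows. Let $g(\bV_t)$ be, up to a tiny error, the probability of $\{\bX_t\in A_n\}$ given all but the most recent innovations. Replacing the past of a block moves most of its observations by small amounts $\bR_t$. This changes the count by about $\sum_t\nabla g(\bV_t)^\top\bR_t$. We need the sum of the weights $\one^\top\nabla g(\bV_t)$ over an interval to be almost deterministic. A Harnack inequality shows that this sum responds to each innovation at most $2n^\delta$ times as much as $\sum_tg(\bV_t)$ does, for any $\delta>0$. The latter sum is monotone in the innovations and close to $S_n$. Hence the weights fluctuate by at most a small power of $n$ times $b_n$, and the factor $\bR_t$ absorbs that power.

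\begin{theorem}[Universal reduction principle]\label{thm:main}
Let Assumptions~\ref{asu:coef} and~\ref{asu:inn} hold. Let $(A_n)$ be any sequence of increasing sets, and let $(b_n)$ be admissible. Then there are numbers $\lambda_n^*\ge0$ and $\overline N_n\to\infty$ such that, whenever $N=N_n\to\infty$ with $N_n\le\overline N_n$,
\begin{equation}\label{eq:main}
S_n\ =\ \sum_{i=1}^NZ_{n,i}\ +\ \lambda_n^*\,\Sigma_n\ +\ o_\PP(b_n)\,.
\end{equation}
Moreover:
\begin{enumerate}
\item $\lambda_n^*\,\EE|\Sigma_n|=O(b_n)$ and $Z_{n,1}-\med Z_{n,1}=o_\PP(b_n)$.
\item If $\EE|S_n-\mu_n|=O(n^{\kappa-\eta}b_n)$ for some $\eta>0$, then one can take $\lambda_n^*=\lambda_n$.
\end{enumerate}
\end{theorem}

By (i), each of the two terms in~\eqref{eq:main} fluctuates on a scale at most $b_n$, and no fixed block matters. Part (ii) applies in particular if $(S_n-\mu_n)/b_n$ is bounded in $L^1(\PP)$. The coefficient is then the one that appears in~\cite{SOS2}.

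\begin{corollary}[When independent blocks suffice]\label{cor:blocks}
In the setting of Theorem~\ref{thm:main}, assume that $\mu_n=O(n^{2\kappa-\eta})$ for some $\eta>0$. Then $S_n=\sum_iZ_{n,i}+o_\PP(b_n)$. If $(\mu_n)$ is bounded, then $\PP[S_n=\sum_iZ_{n,i}]\to1$ when $N\to\infty$ slowly enough.
\end{corollary}

For finite variance we may take $r=2$, so that $2\kappa=1-2d$. Example~\ref{ex:lc} shows that this exponent cannot be raised.

\begin{remark}[Other sets]
Decreasing sets are handled by passing to $-X$, and~\eqref{eq:main} can be added over finitely many sequences of sets. For instance, $\{|\bx|>u\}$ is the disjoint union of the decreasing set $\{\min_\ell x_\ell<-u\}$ and the increasing set $\{\max_\ell x_\ell>u,\ \min_\ell x_\ell\ge-u\}$.
\end{remark}

\section{Central limit theory for exceedance counts}\label{sec:clt}

\subsection{Results for arbitrary tails}

\begin{theorem}[Limit laws]\label{thm:id}
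Consider the setting of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every subsequential weak limit of $(S_n-c_n)/b_n$ is infinitely divisible. This also holds jointly for finitely many sequences of increasing sets, each with its own centering and admissible normalization.
\item If $\EE[\varepsilon^2]<\infty$, such a limit is normal (possibly degenerate) if and only if, along the subsequence,
\[
N\,\PP\big[|S_m(A_n)-\med S_m(A_n)|>x\,b_n\big]\ \to\ 0\qquad\text{for all }x>0\,.
\]
\item If $\EE[\varepsilon^2]<\infty$, $p_n\to0$ and $\lambda_nn^{d+1/2}=O(b_n)$, then $(\sum_iZ_{n,i}-c_n)/b_n$ and $n^{-d-1/2}\Sigma_n$ are asymptotically independent. The condition on $\lambda_n$ is automatic in case (ii) of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

Normal limits (below), stable limits~\cite{SOS2} and Poisson limits (Gaussian sequences at the level of the maximum~\cite{LLR}) all occur.

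\subsection{Results for light tails}

\begin{assumption}[Light tails]\label{asu:light}
One has $\EE|\varepsilon|^s<\infty$ for every $s\ge1$.
\end{assumption}

This includes bounded, exponential, Weibull and lognormal tails. No domain of attraction condition is imposed.

\begin{theorem}[Central limit theorem at all polynomial levels]\label{thm:light}
Let Assumptions~\ref{asu:coef},~\ref{asu:inn} and~\ref{asu:light} hold. Let $(A_n)$ be increasing sets with $n^\eta\le\mu_n\le n^{1-\eta}$ for some $\eta>0$. Put
\[
\Theta_n\ :=\ \sum_{|j|\le n^{\eta/2}}\PP[\bX_j\in A_n\mid\bX_0\in A_n]\,.
\]
Then $1\le\Theta_n\le n^{o(1)}$, $\lambda_n\le n^{o(1)}p_n$, and
\[
\Var S_n\ \sim\ \mu_n\Theta_n+\sigma^2\lambda_n^2\,n^{1+2d}\,,\qquad \frac{S_n-\mu_n}{\sqrt{\Var S_n}}\ \to_d\ \mathcal N(0,1)\,.
\]
\end{theorem}

The first variance term sums the pre-asymptotic extremogram, as in the short memory theory of~\cite{DM}. The second is the long memory term of~\cite{SOS1}.

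\begin{example}[Phase transition for log-concave innovations]\label{ex:lc}
Let $\varepsilon$ be centered with a log-concave density, such as a Gaussian, uniform or shifted exponential one. Then Assumptions~\ref{asu:inn} and~\ref{asu:light} hold. Let $A_n=\{\min_{\ell\in J}x_\ell>u_n\}$ for a nonempty index set $J$, with $\mu_n$ as in Theorem~\ref{thm:light}.

The law of $\bX_0$ is log-concave, and hence so is $u\mapsto\PP[\min_{\ell\in J}X_{-\ell}>u]$; see~\cite{Pr}. The hazard rate $\lambda_n/p_n$ is therefore bounded away from $0$. The ratio of the second variance term to the first is thus $n^{2d-1+o(1)}\mu_n$. The sample mean is negligible if $\mu_n\le n^{1-2d-\eta}$, and it dominates if $\mu_n\ge n^{1-2d+\eta}$.
\end{example}

\section{Rectangular sets under random thresholds}\label{sec:rect}

Let $\emptyset\ne J\subset\{0,\ldots,T-1\}$, let $k=k_n$ be integers, and let $X_{n-k:n}$ be the $(k+1)$-th largest of $X_1,\ldots,X_n$. Choose $u_n$ with $\PP[X_0>u_n]=k/n$, and put $A_n=\{\min_{\ell\in J}x_\ell>u_n\}$ and $B_n=\{x_0>u_n\}$. The tail dependence coefficient at level $u_n$ and its estimator are
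\[
\chi_n\ :=\ \frac{p(A_n)}{p(B_n)}\,,\qquad \widetilde\chi_n\ :=\ \frac1k\sum_{t=1}^n\ind\Big\{\min_{\ell\in J}X_{t-\ell}>X_{n-k:n}\Big\}\,.
\]
With $\theta_n:=\lambda(A_n)/f_{X_0}(u_n)$ and $\eta$ as in the next theorem, define
\begin{equation}\label{eq:vn}
\zeta_t\ :=\ \ind\{\bX_t\in A_n\}-\theta_n\ind\{\bX_t\in B_n\}\,,\qquad v_n\ :=\ n\sum_{|j|\le n^{\eta/2}}\EE[\zeta_0\zeta_j]\,.
\end{equation}

\begin{theorem}[Tail dependence estimator with a sample quantile as threshold]\label{thm:rand}
Let Assumptions~\ref{asu:coef},~\ref{asu:inn} and~\ref{asu:light} hold. Suppose that $f_{X_0}(u_n)\ge n^{-o(1)}k/n$ and that, for some $\eta>0$,
\[
k\ \le\ n^{1-\eta}\qquad\text{and}\qquad n^\eta\ \le\ k\chi_n\ \le\ n^{2-4d-\eta}\,.
\]
If $v_n\ge n^{-o(1)}k\chi_n$, then
\[
\frac{k}{\sqrt{v_n}}\,(\widetilde\chi_n-\chi_n)\ \to_d\ \mathcal N(0,1)\,.
\]
If $\chi_n\le n^{-\eta}$, the condition on $v_n$ holds and $v_n\sim k\chi_n\Theta_n$.
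\end{theorem}

\begin{remark}[Comparison with deterministic thresholds]
The condition on $f_{X_0}$ holds in Example~\ref{ex:lc}. The condition on $v_n$ excludes degenerate cases such as $J=\{0\}$, where $\widetilde\chi_n$ is constant. Using a sample quantile extends the short memory regime from $n^{1-2d}$ to $n^{2-4d}$ joint exceedances. For $d\le1/4$, the upper bound on $k\chi_n$ follows from the one on $k$.
\end{remark}

\begin{remark}[Scope]
For heavy tails, Theorems~\ref{thm:main} and~\ref{thm:id} give the structure of the limit at every threshold, but we do not compute the law of the block term. In particular, Theorem~\ref{thm:rand} does not cover the heavy-tailed form of the question in~\cite[Section~5.2]{SOS2}.
\end{remark}

\clearpage
\appendix
\begin{center}{\Large Supplementary material}\end{center}

Replacing $(a_j,\varepsilon)$ by $(-a_j,-\varepsilon)$ if necessary, we assume $c_a>0$. Fix $j_0\ge1$ such that $\min_\ell a_{j-\ell}\ge|\ba_j|/2>0$ for all $j\ge j_0$. For an integer $q$, write
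\[
\bX_t=\bU_t+\bV_t\,,\qquad \bU_t:=\sum_{j<q}\ba_j\varepsilon_{t-j}\,,\qquad \bV_t:=\sum_{j\ge q}\ba_j\varepsilon_{t-j}\,.
\]
We use the Marcinkiewicz--Zygmund inequalities freely: for independent centered $Y_j$ and $s\ge1$, the norms $\|\sum Y_j\|_s$ and $\|(\sum Y_j^2)^{1/2}\|_s$ agree up to constants depending only on $s$.

\section{A Harnack inequality for rare events}

The vectors $\ba_j$ become almost parallel as $j\to\infty$. We first show that they do so at most at a polynomial rate.

\begin{lemma}[Non-degenerate lags]\label{lem:lags}
Let $\rho>1$. For all large $x$ there are $T$ integers $j\in[x,\rho x)$ such that the matrix $\mathbf B$ with columns $\ba_j$ is invertible and $\|\mathbf B^{-1}\|\lesssim x^{T^2}$.
\end{lemma}

\begin{proof}
The derivatives of $y^{d-1}$ of orders $0,\ldots,T-1$ are linearly independent on $(1,\rho)$. So there are $\phi_0,\ldots,\phi_{T-1}\in C_c^\infty(1,\rho)$ with $\int y^{d-1}\phi_i^{(h)}(y)\,\mathrm dy=\ind\{i=h\}$ for $i,h<T$.

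Let $|\mathbf v|=1$ and $w_h=\sum_\ell v_\ell\ell^h/h!$. Vandermonde matrices are invertible, so $\max_{h<T}|w_h|\gtrsim1$. Taylor's formula and Riemann sums give, uniformly in $\mathbf v$,
\[
\sum_j\mathbf v^\top\ba_j\,\phi_i\Big(\frac jx\Big)
=\sum_ja_j\sum_\ell v_\ell\,\phi_i\Big(\frac{j+\ell}x\Big)
=c_ax^d\sum_{h<T}w_hx^{-h}\big(\ind\{i=h\}+o(1)\big)+O(x^{d-T})\,.
\]
Choose $i$ to maximize $|w_i|x^{-i}$. The right-hand side then has modulus $\gtrsim x^{d-T+1}$. By the Cauchy--Schwarz inequality, $\sum_{x\le j<\rho x}(\mathbf v^\top\ba_j)^2\gtrsim x^{2d-2T+1}$.

Hence $\det\sum_{x\le j<\rho x}\ba_j\ba_j^\top\gtrsim x^{T(2d-2T+1)}$. By the Cauchy--Binet formula, this determinant is a sum of $O(x^T)$ terms $(\det\mathbf B)^2$. One of them has $|\det\mathbf B|\gtrsim x^{-T^2}$. The entries of $\mathbf B$ are bounded, so Cramer's rule finishes the proof.
\end{proof}

\begin{lemma}[Harnack inequality]\label{lem:harnack}
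\
\begin{enumerate}
\item The functions $G_A$ are $C^2$, with second derivatives bounded uniformly in $A$.
\item Fix $\delta\in(0,1]$ and $\gamma\ge1$, and put $L=n^\delta$. For all large $n$, all $q\ge L$ and all increasing $A$, there is a $C^1$ function $g:\RR^T\to[0,1]$ with nonnegative partial derivatives such that, for all $\by,\bz$,
\begin{align}
|g(\by)-\PP[\bU_0+\by\in A]|\ &\le\ n^{-\gamma}\,,\label{eq:ga}\\
\varphi(\by+\bz)\ &\le\ e^{L|\bz|}\varphi(\by)\qquad\text{for }\varphi\in\{g,\partial_0g,\ldots,\partial_{T-1}g\}\,.\label{eq:gb}
\end{align}
With $\dot g:=\one^\top\nabla g$ and $\widetilde\lambda:=\EE[\dot g(\bV_0)]$, one also has
\begin{equation}\label{eq:gc}
\dot g\le Lg\,,\qquad|\widetilde\lambda-\lambda(A)|\le n^{-\gamma}\,,\qquad\lambda(A)\le Lp(A)+2n^{1-\gamma}\,.
\end{equation}
\item For every $\gamma\ge1$, one has $G_A(y\one)-G_A(-y\one)\lesssim y\lambda(A)+y^\gamma$, uniformly in $y>0$ and increasing $A$.
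\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the probability density obtained by rescaling $e^{-1/(1-x^2)}\ind\{|x|<1\}$ to a bounded interval as in Assumption~\ref{asu:inn}. We may generate each innovation by first tossing a coin with a fixed success probability $\pi\in(0,1)$, and drawing from $\psi$ in case of success. Let $\Psi=\psi^{\otimes T}$.

Given $\rho>1$, take for each $i\ge i_0(\rho)$ the lags in $[\rho^i,\rho^{i+1})$ and the matrix $\mathbf B_i$ from Lemma~\ref{lem:lags}. Let $\iota$ be the first $i$ for which the coins of the $T$ corresponding innovations $\varepsilon_{-j}$ all succeed. Then $\PP[\iota>i]\le(1-\pi^T)^{i-i_0}$. Given $\iota=i$, the vector $\bX_0$ is the sum of $\mathbf B_i\xi$, where $\xi$ has density $\Psi$, and an independent vector. The same holds for $\bU_0$ if $\rho^{i+1}\le q$.

\textbf{Proof of (i):} The first and second derivatives of the density of $\mathbf B_i\xi$ have $L^1$ norm $\lesssim\rho^{2iT^2}$. If $\rho$ is close to $1$, these bounds are summable against $\PP[\iota=i]$.

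\textbf{Proof of (ii):} Put $\gamma'=2\gamma+3$. Let $i_1$ be the largest $i$ with $\rho^{i+1}\le n^{\delta/(3T^2)}$. Choose $\rho$ so close to $1$ that $\PP[\iota>i_1]\le w:=n^{-\gamma'}/2$ for large $n$. Let $\omega$ be the probability density proportional to $e^{-|\bx|}$, and let $\Psi_w=(1-w)\Psi+w\omega$.

For every $c\in(0,1)$ one has $|\nabla\Psi|\lesssim\Psi^{1-c}$. Also, $\omega$ is bounded below on the support of $\Psi$. Distinguishing the cases $\Psi\ge w$ and $\Psi<w$, we get $|\nabla\Psi_w|\lesssim w^{-c}\Psi_w$ almost everywhere. Take $c=\delta/(3\gamma')$. If $\xi$ has density $\Psi_w$ and $i\le i_1$, the logarithm of the density of $\mathbf B_i\xi$ is then Lipschitz with constant $O(n^{2\delta/3})$. This is at most $L$ for large $n$.

Now modify $\bU_0$. On $\{\iota\le i_1\}$, give $\xi$ the density $\Psi_w$. On $\{\iota>i_1\}$, replace $\bU_0$ by a vector with density $\omega$. This changes the law by at most $n^{-\gamma'}$ in total variation. The new law has a density $f$ with
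\[
f(\bx+\bz)\ \le\ e^{L|\bz|}f(\bx)\,,
\]
because this inequality is preserved by convolutions and mixtures.

Put $g(\by)=\int_Af(\bx-\by)\,\mathrm d\bx$. Since $f$ has an integrable gradient, $g$ is $C^1$. It satisfies~\eqref{eq:ga}, even with $\gamma'$ in place of $\gamma$, and~\eqref{eq:gb} holds for $\varphi=g$. Let $\mathbf e_\ell$ be a coordinate vector and $h>0$. Since $A$ is increasing,
\[
g(\by+h\mathbf e_\ell)-g(\by)\ =\ \int_{(A-h\mathbf e_\ell)\setminus A}f(\bx-\by)\,\mathrm d\bx\,.
\]
This function of $\by$ is nonnegative and satisfies~\eqref{eq:gb}. Dividing by $h$ and letting $h\to0$ gives the same for $\partial_\ell g$.

The bound $\dot g\le Lg$ follows from~\eqref{eq:gb}. The function $\widetilde G(y)=\EE[g(\bV_0+y\one)]$ is within $n^{-\gamma'}$ of $G_A(y\one)$, and its derivative is $L^2$-Lipschitz. Comparing difference quotients with step $n^{-\gamma-5/2}$ and using (i), we find $|\widetilde\lambda-\lambda(A)|\lesssim n^{-\gamma-1/2}$. Finally, $\widetilde\lambda\le L\widetilde G(0)\le L(p(A)+n^{-\gamma})$. This proves~\eqref{eq:gc}.

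\textbf{Proof of (iii):} Only small $y$ need an argument. Apply (ii) with $\delta=1$ and $n=q=\lceil1/y\rceil$. By~\eqref{eq:gb}, $\widetilde G(y)-\widetilde G(-y)\le2e^2y\widetilde\lambda$. Now use~\eqref{eq:ga} and~\eqref{eq:gc}.
\end{proof}

From now on, $g$ is the function of Lemma~\ref{lem:harnack}(ii) for $A=A_n$ and $\gamma=10$. The values of $L$ and $q\ge L\lor j_0$ are specified in each section. For $I\subset[1,n]$, put
\[
S(I):=\sum_{t\in I}\ind\{\bX_t\in A_n\}\,,\qquad M:=\sum_{t=1}^ng(\bV_t)\,,\qquad W(I):=\sum_{t\in I}\dot g(\bV_t)\,,\qquad W:=W([1,n])\,.
\]

\section{Fluctuation bounds}

\begin{lemma}[Recent innovations]\label{lem:near}
If each $\xi_t$ is $\FF_t$-measurable and $|\xi_t|\le1$, then
\[
\Big\|\sum_{t\in I}\big(\xi_t-\EE[\xi_t\mid\FF_{t-q}]\big)\Big\|_2^2\ \le\ 2q\sum_{t\in I}\EE|\xi_t|\,.
\]
In particular, $\|S_n-M\|_2\le\sqrt{2q\mu_n}+1$.
\end{lemma}

\begin{proof}
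The $t$-th summand has second moment at most $\EE|\xi_t|$, and summands at distance at least $q$ are orthogonal. The last claim uses~\eqref{eq:ga}.
\end{proof}

Call a bounded measurable function of the innovations \emph{monotone} if it is nondecreasing in each of them. The Harris inequality~\cite{Ha} states that two monotone functions have nonnegative covariance. It extends from finitely many to countably many independent variables by martingale convergence.

\begin{lemma}[Monotone domination]\label{lem:harris}
\
\begin{enumerate}
\item If $U$ and $V$ are monotone and $F=U+V$, then $\PP[|U-\med U|>x]\le8\,\PP[|F^\sy|>x]$ for all $x>0$.
\item For every $I\subset[1,n]$ there is a number $c$ such that $\PP[|W(I)-c|>4Lx]\le16\,\PP[|M^\sy|>x]$ for all $x>0$. In particular,
\begin{equation}\label{eq:DW}
D(W)\ \lesssim\ L\big(D(S_n)+\sqrt{q\mu_n}+1\big)\,.
\end{equation}
\end{enumerate}
\end{lemma}

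\begin{proof}
\textbf{Proof of (i):} Put $c=\med U+\med V$. The Harris inequality gives
\[
\PP[F>c+x]\ \ge\ \tfrac12\,\PP[U>\med U+x]\qquad\text{and}\qquad\PP[F\le c]\ \ge\ \tfrac14\,.
\]
Hence $\PP[F^\sy>x]\ge\frac18\PP[U>\med U+x]$. The lower tail is treated in the same way.

\textbf{Proof of (ii):} Let $j\ge q$. By~\eqref{eq:gb}, the map $z\mapsto\dot g(\by+z\ba_j)$ is Lipschitz. The modulus of its derivative is at most
\[
L|\ba_j|\,\dot g(\by+z\ba_j)\ \le\ 2L\,\ba_j^\top\nabla g(\by+z\ba_j)\ =\ 2L\,\frac{\mathrm d}{\mathrm dz}g(\by+z\ba_j)\,.
\]
So $LM+W(I)/2$ and $LM-W(I)/2$ are both monotone. Their sum is $2LM$ and their difference is $W(I)$. Apply (i) to each of them. Integrating over $x$ and using Lemma~\ref{lem:near} gives~\eqref{eq:DW}.
\end{proof}

For integers $x\ge1$, we measure the size of the remote past by
\[
\tau(x)\ :=\ \EE\Big[\Big(\sum_{j\ge x}j^{2d-2}\varepsilon_j^2\Big)^{1/2}\Big]\,.
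\]

\begin{lemma}[Linear forms]\label{lem:lin}
\
\begin{enumerate}
\item $x^{d-1/2}\lesssim\tau(x)\lesssim x^{-\kappa}$. For $x\le y$, one has $\tau(y)\le\tau(x)$ and $x\tau(x)\le(x/y)^d\,y\tau(y)$.
\item A sum of $K$ independent copies of $\Sigma_x$, or of $\EE[\Sigma_x\mid\FF_0]$, has $L^1$ norm $\lesssim K^{1-d}x\,\tau(Kx)$, uniformly in $K$ and $x$.
\item $\EE\max_{x\le t\le n}\big|\sum_{s\le0}\ba_{t-s}\varepsilon_s\big|\lesssim\sqrt{\log n}\,\tau(x)$ for $n\ge2$.
\item No subsequence of $Y_n:=(\EE[\Sigma_n\mid\FF_0])^\sy/(n\tau(n))$ tends to $0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (i):} The lower bound is Jensen's inequality for the $\ell^2$ norm. For the upper bound, dominate the $\ell^2$ norm by the $\ell^r$ norm and use Jensen's inequality again. The last bound follows from $x+j\ge(x/y)(y+j)$.

\textbf{Proof of (ii):} After relabeling the innovations, both variables have the form $\sum_{j\ge0}c_j\varepsilon_j$ with $|c_j|\lesssim x(x+j)^{d-1}$. Give the $j$-th innovation of copy $i\in\{0,\ldots,K-1\}$ the label $j'=K(x+j)+i$. These labels enumerate the integers $j'\ge Kx$, and $(x+j)^{d-1}\le(2K)^{1-d}(j')^{d-1}$. Now apply the Marcinkiewicz--Zygmund inequality.

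\textbf{Proof of (iii):} Symmetrize with random signs and condition on the innovations. We are left with the maximum of at most $nT$ sub-Gaussian variables, each with variance proxy $\lesssim\sum_{s\le0}(x-s)^{2d-2}\varepsilon_s^2$.

\textbf{Proof of (iv):} For large $n$ and all $j\ge0$, one has $\sum_{t=1}^na_{t+j}\gtrsim n(n+j)^{d-1}$. So $\EE|Y_n|\ge2c$ for some $c>0$. Let $Y_{n,1},\ldots,Y_{n,K}$ be independent copies of $Y_n$. By (i) and (ii),
\[
Kc\,\PP[|Y_n|\le c]^{K-1}\ \le\ \EE\max_i|Y_{n,i}|\ \lesssim\ \EE\Big|\sum_iY_{n,i}\Big|\ \lesssim\ K^{1-d}\,.
\]
The first inequality comes from the events on which exactly one $|Y_{n,i}|$ exceeds $c$. If $Y_n\to_\PP0$ along a subsequence, we get $K\lesssim K^{1-d}$ for all $K$, which is false.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:red}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $\delta\in(0,\kappa/4]$, and take $L=n^\delta$ and $q=\lceil L\rceil$. Define
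\[
\lambda_n^*:=\frac{\med W}{n}\in[0,L]\,,\qquad\beta_n:=b_n+\lambda_n^*\,n\tau(n)\,,\qquad e_n:=L\sqrt q\,b_n\,.
\]
Note that $e_n\tau(n)=o(b_n)$. We first prove the expansion with $\beta_n$ in place of $b_n$, and then show that $\beta_n=O(b_n)$.

\medskip\noindent\textbf{Step 1: Partial counts are tight.}
Put $M_0(I)=\sum_{t\in I}\PP[\bX_t\in A_n\mid\FF_{t-j_0}]$. This variable is monotone, because $A_n$ is increasing and $\ba_j$ has positive coordinates for $j\ge j_0$. By Lemma~\ref{lem:near} with $j_0$ in place of $q$, we have $\|S(I)-M_0(I)\|_2\le\sqrt{2j_0}\,b_n$. Hence $M_0([1,n])=O_\sy(b_n)$. Apply Lemma~\ref{lem:harris}(i) to $M_0(I)$ and $M_0([1,n]\setminus I)$. We find that
\begin{equation}\label{eq:tight}
\big\{S(I)^\sy/b_n\ :\ n\ge1,\ I\subset[1,n]\big\}\quad\text{is tight.}
\end{equation}

\medskip\noindent\textbf{Step 2: The weights are almost deterministic.}
By Lemma~\ref{lem:near}, $M=O_\sy(\sqrt q\,b_n)$. So Lemma~\ref{lem:harris}(ii) gives $W(I)=O_\sy(e_n)$ uniformly in $I$. In particular, $W=n\lambda_n^*+O_\PP(e_n)$.

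Fix an integer $K$. By stationarity, the variables $W(I')$ for intervals $I'\subset[1,n]$ of length $\lfloor n/K\rfloor$ have a common median $w$. Adding $K$ of them and using $\dot g\le L$ for the leftover terms, we get $W=Kw+O_\PP(e_n)$. Hence $Kw-n\lambda_n^*=O(e_n)$. So for such intervals,
\begin{equation}\label{eq:weights}
W(I')\ =\ \lambda_n^*|I'|+O_\PP(e_n)\,.
\end{equation}

\medskip\noindent\textbf{Step 3: Replacing the past.}
Fix $\alpha\in(0,1)$, and let $I$ be an interval in $[\alpha n,n]$, which may depend on $n$. We claim that
\begin{equation}\label{eq:past}
S(I)-\sum_{t\in I}\ind\{\bX_t^{(1)}\in A_n\}\ =\ \lambda_n^*\sum_{t\in I}\big(X_t-X_t^{(1)}\big)+o_\PP(\beta_n)\,.
\end{equation}
For $t\in I$, let $\bR_t=\sum_{s\le0}\ba_{t-s}\varepsilon_s$ and $R_t=\sum_{s\le0}a_{t-s}\varepsilon_s$, and let $\bY_t=\bV_t-\bR_t$. For large $n$ we have $q<\alpha n$, so $\bY_t$ is independent of $\FF_0$. The vectors $\bX_t-\bR_t$ are the same for $X$ and $X^{(1)}$. It is therefore enough to show that
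\begin{equation}\label{eq:past2}
\sum_{t\in I}\big(\ind\{\bX_t\in A_n\}-\ind\{\bX_t-\bR_t\in A_n\}\big)\ =\ \lambda_n^*\sum_{t\in I}R_t+o_\PP(\beta_n)\,,
\end{equation}
and to subtract the same relation for $X^{(1)}$.

Put $h=\tau(n)\log n\lesssim n^{-\kappa}\log n$ and $E=\{\max_{t\in I}|\bR_t|\le h\}\in\FF_0$. By Lemma~\ref{lem:lin}(i) and (iii), $\PP[E]\to1$. Let $\xi_t$ be the $t$-th summand on the left of~\eqref{eq:past2}, multiplied by $\ind_E$. Lemma~\ref{lem:harnack}(iii), with a large exponent, and~\eqref{eq:gc} give
\[
\EE|\xi_t|\ \le\ G_{A_n}(h\one)-G_{A_n}(-h\one)\ \lesssim\ Lhp_n+n^{-9}\,.
\]
Since $qLh\to0$, Lemma~\ref{lem:near} and~\eqref{eq:ga} show that the left-hand side of~\eqref{eq:past2} equals $\sum_{t\in I}(g(\bV_t)-g(\bY_t))+o_\PP(b_n)$. On $E$, it follows from~\eqref{eq:gb} that
\[
\sum_{t\in I}\big|g(\bV_t)-g(\bY_t)-\nabla g(\bY_t)^\top\bR_t\big|\ \lesssim\ Lh^2\,W\,.
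\]
This is $o_\PP(\beta_n)$, by Step 2 and $Lh^2=o(\tau(n))$.

It remains to bound
\[
\sum_{t\in I}\big(\nabla g(\bY_t)^\top\bR_t-\lambda_n^*R_t\big)=\sum_{j\ge0}c_j\varepsilon_{-j}\,,\qquad c_j:=\sum_{t\in I}\big(\nabla g(\bY_t)^\top\ba_{t+j}-\lambda_n^*a_{t+j}\big)\,.
\]
The $c_j$ are independent of $\FF_0$. Given them, this sum has $L^1$ norm $\lesssim Q\tau(n)$, where $Q:=\sup_j|c_j|(n+j)^{1-d}$.

Fix $K$. Split $I$ into intervals $I'$ of length $\lfloor n/K\rfloor$ and one shorter interval. Below, $C$ may depend on $\alpha$, but not on $K$ or $j$. By Assumption~\ref{asu:coef}, the coordinates of the vectors $(n+j)^{1-d}\ba_{t+j}$, $t\in I'$, are bounded by $C$. They differ from each other by at most $C/K+o(1)$, uniformly in $j\ge0$. By~\eqref{eq:gb} and~\eqref{eq:weights}, on $E$,
\[
\sum_{t\in I'}\dot g(\bY_t)\ =\ (1+O(Lh))\,W(I')\ =\ (1+o(1))\,\lambda_n^*|I'|+O_\PP(e_n)\,.
\]
The shorter interval lies inside an interval of length $\lfloor n/K\rfloor$, so it obeys the same upper bound. All partial derivatives of $g$ are nonnegative, and we conclude that
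\[
Q\ \le\ (C/K+o(1))\,n\lambda_n^*+O_\PP(e_n)\,.
\]
As $K$ is arbitrary, $Q\tau(n)=o_\PP(\beta_n)$. This proves~\eqref{eq:past2}, and hence~\eqref{eq:past}.

\medskip\noindent\textbf{Step 4: Short stretches are negligible.}
We claim that
\begin{equation}\label{eq:short}
S([1,x_n])^\sy\ =\ o_\PP(\beta_n)\qquad\text{whenever }1\le x_n=o(n)\,.
\end{equation}
Fix $N$, and let $I_i'$ consist of the last $x_n$ points of the block $I_i$. By stationarity,~\eqref{eq:past} applies to each $I_i'$, with $X^{(i)}$ in place of $X^{(1)}$. The linear terms have $L^1$ norm $\lesssim(x_n/n)^d\beta_n$, by Lemma~\ref{lem:lin}. So $S(\bigcup_iI_i')$ is a sum of $N$ independent copies of $S([1,x_n])$, up to $o_\PP(\beta_n)$.

By~\eqref{eq:tight}, there is $y_0>0$, independent of $N$ and $n$, such that the characteristic function of $S(\bigcup_iI_i')/\beta_n$ has modulus at least $1/2$ on $[-y_0,y_0]$. Hence
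\[
\liminf_{n\to\infty}\big|\EE\exp\big(\mathrm iy\,S([1,x_n])/\beta_n\big)\big|\ \ge\ 2^{-1/N}\qquad\text{for }|y|\le y_0\,.
\]
Letting $N\to\infty$ shows that the characteristic function of $S([1,x_n])^\sy/\beta_n$ tends to $1$ near the origin. This proves~\eqref{eq:short}.

\medskip\noindent\textbf{Step 5: Adding up the blocks.}
Fix $N$. Relation~\eqref{eq:past} holds for $I=(\alpha n,m]$ and every fixed $\alpha<1/N$. So it also holds for $I=(x_n,m]$, for some sequence $x_n=o(n)$. The counts of $X$ and $X^{(1)}$ over $[1,x_n]$ have the same law, so their difference is $o_\PP(\beta_n)$ by~\eqref{eq:short}. The linear term over $[1,x_n]$ is negligible as in Step 4. Thus~\eqref{eq:past} holds for $I=I_1$, and likewise for every block.

Fewer than $N$ time points lie outside the blocks. Their contribution has $L^1$ norm at most $N(p_n+\lambda_n^*\EE|X_0|)\lesssim Nn^{-1/2}\beta_n$. Summing over the blocks gives
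\begin{equation}\label{eq:fixedN}
S_n\ =\ \sum_{i=1}^NZ_{n,i}+\lambda_n^*\Sigma_n-\lambda_n^*\sum_{i=1}^N\sum_{t\in I_i}X_t^{(i)}+o_\PP(\beta_n)\,.
\end{equation}
By a diagonal argument, there is $\overline N_n\to\infty$ such that~\eqref{eq:fixedN} holds along every sequence $N_n\le\overline N_n$. The double sum consists of $N$ independent copies of $\Sigma_m$. By Lemma~\ref{lem:lin}(i) and (ii), its $L^1$ norm is $\lesssim N^{-d}\,n\tau(n)$. If $N_n\to\infty$, we therefore obtain~\eqref{eq:main} with remainder $o_\PP(\beta_n)$.

\medskip\noindent\textbf{Step 6: The two terms cannot cancel.}
Suppose that $\beta_n/b_n\to\infty$ along a subsequence. Along it, $\beta_n\sim\lambda_n^*n\tau(n)$ and $S_n^\sy=o_\PP(\beta_n)$. The variable $\lambda_n^*\EE[\Sigma_n\mid\FF_0]$ is independent of $\sum_iZ_{n,i}+\lambda_n^*(\Sigma_n-\EE[\Sigma_n\mid\FF_0])$. By Step 5, the sum of these two variables has symmetrization $o_\PP(\beta_n)$. Considering characteristic functions, so does each of them. This contradicts Lemma~\ref{lem:lin}(iv). Hence
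\begin{equation}\label{eq:beta}
\lambda_n^*\,n\tau(n)\ =\ O(b_n)\,.
\end{equation}
This proves~\eqref{eq:main}. Part (i) follows from~\eqref{eq:beta}, Lemma~\ref{lem:lin}(ii), and~\eqref{eq:short} with $x_n=m$.

\medskip\noindent\textbf{Step 7: Proof of (ii).}
Take $\delta\le\eta/2$ above. The mean and a median of $W$ differ by at most $D(W)$. So~\eqref{eq:gc} and~\eqref{eq:DW} give
\[
|\lambda_n^*-\lambda_n|\,n\tau(n)\ \lesssim\ n^{\delta-\kappa}\big(n^{\kappa-\eta}+\sqrt q\big)b_n\ =\ o(b_n)\,.
\]
Thus $\lambda_n$ may replace $\lambda_n^*$ in~\eqref{eq:main} and in~\eqref{eq:beta}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:blocks}}]
We have $D(S_n)\le2\mu_n\lesssim n^{\kappa-\eta/2}b_n$, so we may take $\lambda_n^*=\lambda_n$. By~\eqref{eq:gc} with a small $\delta<\eta/2$,
\[
\lambda_n\EE|\Sigma_n|\ \lesssim\ n^{\delta-\kappa}\mu_n+o(1)\ =\ o(b_n)\,.
\]
If $(\mu_n)$ is bounded, a constant sequence $(b_n)$ is admissible. The last claim follows because counts are integers.
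\end{proof}

\section{Proofs of the results in Section~\ref{sec:clt}}

\subsection{Arbitrary tails}

Write $\Sigma_n=\sum_{s\le n}w_s\varepsilon_s$, where $|w_s|\lesssim n^d$.

\begin{lemma}[Independence from the sample mean]\label{lem:indep}
Let $\EE[\varepsilon^2]<\infty$. Let $F_n$ be a real function of the innovations and of auxiliary variables independent of them. Given $H>0$, obtain $F_n^{(s)}$ from $F_n$ as follows: if $|\varepsilon_s|\le H$, replace $\varepsilon_s$ by an independent draw from the law of $\varepsilon$ given $|\varepsilon|\le H$. Suppose that $\sum_s\EE|F_n-F_n^{(s)}|=o(\sqrt n)$ for all large $H$. Then, for all real $x,y$,
\[
\EE\exp\big(\mathrm ixF_n+\mathrm iy\,n^{-d-1/2}\Sigma_n\big)-e^{-\sigma^2y^2/2}\,\EE\exp(\mathrm ixF_n)\ \to\ 0\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be generated by the auxiliary variables and all $\varepsilon_s\ind\{|\varepsilon_s|>H\}$. Given $\mathcal H$, the innovations are independent. Put $Y_n=n^{-d-1/2}\sum_sw_s(\varepsilon_s-\EE[\varepsilon_s\mid\mathcal H])$. Then $\sup_n\|Y_n-n^{-d-1/2}\Sigma_n\|_2\to0$ as $H\to\infty$.

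The summands of $Y_n$ are $O(Hn^{-1/2})$. By Chebyshev's inequality, the conditional variance of $Y_n$ tends in probability to a constant $\sigma_H^2$, and $\sigma_H\to\sigma$ as $H\to\infty$. By Lindeberg's theorem, $\EE[e^{\mathrm iyY_n}\mid\mathcal H]\to_\PP e^{-\sigma_H^2y^2/2}$.

Given $\mathcal H$, expand $e^{\mathrm ixF_n}$ and $e^{\mathrm iyY_n}$ into martingale differences by revealing the innovations one at a time. The differences of the second variable are $O(H|y|n^{-1/2})$. Those of the first have conditional $L^1$ norm at most $|x|\,\EE[|F_n-F_n^{(s)}|\mid\mathcal H]$. So the conditional covariance tends to $0$ in $L^1(\PP)$. Let $n\to\infty$ and then $H\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:id}}]
By~\eqref{eq:main}, up to a constant and $o_\PP(1)$, the variable $S_n/b_n$ is the sum of the independent variables
\[
\frac1{b_n}\Big(Z_{n,i}-\med Z_{n,i}+\lambda_n^*\sum_{s\in I_i}w_s\varepsilon_s\Big)\quad(1\le i\le N)\,,\qquad\frac{\lambda_n^*w_s\varepsilon_s}{b_n}\quad(s\le0\text{ or }Nm<s\le n)\,.
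\]
We check that they tend to $0$ in probability, uniformly in the index. By~\eqref{eq:beta} and Lemma~\ref{lem:lin}(i), $\lambda_n^*n^{d+1/2}=O(b_n)$. So $\lambda_n^*|w_s|/b_n=O(n^{-1/2})$. Moreover, by Jensen's inequality for the Euclidean norm on $\RR^N$,
\[
\EE\Big|\sum_{s\in I_i}w_s\varepsilon_s\Big|\ \lesssim\ n^d\,\EE\Big(\sum_{s=1}^m\varepsilon_s^2\Big)^{1/2}\ \le\ \frac{n^d}{\sqrt N}\,\EE\Big(\sum_{s=1}^n\varepsilon_s^2\Big)^{1/2}\ \lesssim\ \frac{n\tau(n)}{\sqrt N}\,.
\]
Together with~\eqref{eq:beta} and Theorem~\ref{thm:main}(i), this shows that the array is infinitesimal. Its rows become finite after merging a sufficiently remote tail into one summand.

We use two classical facts about such arrays~\cite[\S\S24--26]{GK}. Any weak limit of the shifted row sums is infinitely divisible. It is normal if and only if the largest modulus in a row tends to $0$ in probability.

\textbf{Proof of (i):} This is the first fact. It also holds for random vectors, and the same blocks serve all the sets.

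\textbf{Proof of (ii):} The linear parts alone, normalized by $n^{d+1/2}$, form an infinitesimal array with a normal limit. So their maximum is negligible. Hence the limit is normal if and only if $\max_i|Z_{n,i}-\med Z_{n,i}|=o_\PP(b_n)$. This is the stated condition.

\textbf{Proof of (iii):} Apply Lemma~\ref{lem:indep} to $F_n=(\sum_iZ_{n,i}-c_n)/b_n$. An innovation $\varepsilon_s$ with $s\in I_i$ enters only $Z_{n,i}$. Resampling it moves $\bX^{(i)}_{s+j}$ by at most $2H|\ba_j|$. The corresponding indicator changes with probability at most $2p_n$. By Lemma~\ref{lem:harnack}(iii) with $\gamma=8$, this probability is also $\lesssim\lambda_n(1+j)^{d-1}+(1+j)^{-4}$. Summing over $j<m$ and over $s$,
\[
\sum_s\EE|F_n-F_n^{(s)}|\ \lesssim\ \frac n{b_n}\big(\lambda_nm^d+p_n^{3/4}\big)\ =\ O\big(\sqrt n\,(N^{-d}+p_n^{1/4})\big)\ =\ o(\sqrt n)\,.
\]
The last claim of (iii) follows from Step 7 and~\eqref{eq:beta}.
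\end{proof}

\subsection{Light tails}\label{app:light}

We work under the assumptions of Theorem~\ref{thm:light}. Put
\[
q=\lceil n^\delta\rceil\,,\qquad L=n^{\delta(1/2-d)/2}\,,\qquad m_0=\lceil n^{4\delta/(1/2-d)}\rceil\,,
\]
where $\delta>0$ is any number so small that $m_0\le n^{\eta/10}$ for large $n$. Define
\[
\overline\bX_t=\sum_{j<m_0}\ba_j\varepsilon_{t-j}\,,\qquad\overline\bV_t=\overline\bX_t-\bU_t\,,\qquad\overline S_n(A)=\sum_{t=1}^n\big(\ind\{\overline\bX_t\in A\}-\PP[\overline\bX_0\in A]\big)\,.
\]

Call an event \emph{overwhelming} if its complement has probability $O(n^{-\gamma})$ for every $\gamma$. Any subseries of $\sum_{j\ge x}\ba_j\varepsilon_{-j}$ has $L^s$ norm $\lesssim x^{d-1/2}$, for every $s\ge2$. So the event
\begin{equation}\label{eq:good}
|\bV_t|\lor|\overline\bV_t|\le1/L\quad\text{and}\quad|\bX_t-\overline\bX_t|\le n^{-3\delta}\qquad\text{for all }|t|\le n
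\end{equation}
is overwhelming. Recall that $p_n\ge1/n$. Using~\eqref{eq:gb} to compare values on $\{|\by|\le2/L\}$ with the means of $g(\bV_0)$ and $\dot g(\bV_0)$, we get
\begin{equation}\label{eq:ball}
g(\by)\lesssim p_n\quad\text{and}\quad\dot g(\by)\lesssim\widetilde\lambda\lesssim Lp_n\qquad\text{for }|\by|\le2/L\,.
\end{equation}
Also $\lambda_n\lesssim Lp_n$ by~\eqref{eq:gc}, so that $\lambda_n\le n^{o(1)}p_n$. Lemma~\ref{lem:harnack}(iii) and~\eqref{eq:good} then give
\begin{equation}\label{eq:flip}
\EE\big|\ind\{\bX_0\in A_n\}-\ind\{\overline\bX_0\in A_n\}\big|\ \lesssim\ n^{-2\delta}p_n\,.
\end{equation}

\begin{proposition}[$L^2$ expansion]\label{prop:L2}
One has
\[
\big\|S_n-\mu_n-\overline S_n(A_n)-\lambda_n\Sigma_n\big\|_2\ \lesssim\ n^{-\delta/2}\sqrt{\mu_n}+\lambda_n\,n^{2d+\delta}\,.
\]
\end{proposition}

\begin{proof}
Let $\overline M=\sum_{t=1}^ng(\overline\bV_t)$. By Lemma~\ref{lem:near},~\eqref{eq:ga} and~\eqref{eq:flip}, the variance of $S_n-\overline S_n(A_n)-M+\overline M$ is $\lesssim n^{-\delta}\mu_n$. The summands of $\overline M$ are $m_0$-dependent, so~\eqref{eq:good} and~\eqref{eq:ball} give $\Var\overline M\lesssim m_0np_n^2\le n^{-\delta}\mu_n$. It remains to linearize $M$.

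By~\eqref{eq:gb}, we have
\begin{align*}
|g(\by+\bz+\bz')-g(\by+\bz)-g(\by+\bz')+g(\by)|\ &\le\ L|\bz||\bz'|\sup\dot g\,,\\
|g(\by+\bz)-g(\by)-\nabla g(\by)^\top\bz|\ &\le\ L|\bz|^2\sup\dot g\,,
\end{align*}
where the supremum is over the convex hull of the points involved. We use these bounds with $\by$ distributed as $\bV_t$, and with $\bz,\bz'$ the changes caused by resampling one innovation each. Uniformly in the choice of these innovations, all points lie in the ball of radius $2/L$ on an overwhelming event. Off that event we use $\dot g\le L$. So $L\sup\dot g$ has $L^4$ norm $\lesssim\Lambda:=L(\lambda_n+n^{-10})$.

Let $\Delta_s$ be the operator that subtracts the conditional expectation given all innovations except $\varepsilon_s$. The first bound gives $\|\Delta_s\Delta_{s'}g(\bV_t)\|_2\lesssim\Lambda|\ba_{t-s}||\ba_{t-s'}|$ for $s\ne s'$. Let $M_1=\sum_s(\EE[M\mid\varepsilon_s]-\EE M)$. In the orthogonal Hoeffding decomposition of $M$~\cite{ES}, the operator $\Delta_s\Delta_{s'}$ keeps the components that involve both $s$ and $s'$. Therefore
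\[
\Var(M-M_1)\ \le\ \sum_{s<s'}\|\Delta_s\Delta_{s'}M\|_2^2\ \lesssim\ \Lambda^2\sum_{t,t'=1}^n\Big(\sum_s|\ba_{t-s}||\ba_{t'-s}|\Big)^2\ \lesssim\ \Lambda^2\big(n^{4d}+n\log n\big)\,,
\]
because the inner sum is $\lesssim(1+|t-t'|)^{2d-1}$.

Put $\mathbf m=\EE[\nabla g(\bV_0)]$, and let $t-s\ge q$. Apply the second bound at the point $\by$ obtained from $\bV_t$ by resampling $\varepsilon_s$. It shows that $\EE[g(\bV_t)\mid\varepsilon_s]-\mathbf m^\top\ba_{t-s}\varepsilon_s$ has standard deviation $\lesssim\Lambda|\ba_{t-s}|^2$. Hence
\[
\Var\Big(M_1-\sum_{t=1}^n\mathbf m^\top\bV_t\Big)\ \lesssim\ \Lambda^2\sum_s\Big(\sum_{t=1}^n|\ba_{t-s}|^2\Big)^2\ \lesssim\ \Lambda^2n\,.
\]
Each coordinate of $\sum_t\bV_t$ differs from $\Sigma_n$ by $O(q\sqrt n)$ in $L^2$. The coordinates of $\mathbf m$ are nonnegative and add up to $\widetilde\lambda=\lambda_n+O(n^{-10})$. Altogether,
\[
\|M-\EE M-\lambda_n\Sigma_n\|_2\ \lesssim\ \Lambda n^{2d}+\Lambda q\sqrt{n\log n}+n^{-9}\,.
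\]
The middle term is $\lesssim L^2q\sqrt{p_n\log n}\,\sqrt{\mu_n}\lesssim n^{-\delta/2}\sqrt{\mu_n}$, since $p_n\le n^{-\eta}$.
\end{proof}

\begin{lemma}[The short memory term]\label{lem:local}
Let $(B_n)$ be a second sequence of increasing sets with $n^\eta\le np(B_n)\le n^{1-\eta}$. Let $0\le\theta_n\le n^{o(1)}$ satisfy $\theta_np(B_n)\le n^{o(1)}p_n$. Define $\zeta_t$ and $v_n$ by~\eqref{eq:vn}, and put $F_n=\overline S_n(A_n)-\theta_n\overline S_n(B_n)$. Then
\[
\Var F_n=v_n+O(n^{-\delta/2}\mu_n)\qquad\text{and}\qquad v_n\le n^{o(1)}\mu_n\,.
\]
If $v_n\ge n^{-o(1)}\mu_n$, then $F_n/\sqrt{v_n}\to_d\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
Define $\overline\zeta_t$ like $\zeta_t$, with $\overline\bX_t$ in place of $\bX_t$. Both are bounded by $n^{o(1)}$ and have $L^1$ norm at most $n^{o(1)}p_n$.

For $q\le j\le n$, condition on $\FF_{j-q}$ and apply~\eqref{eq:ga},~\eqref{eq:good} and~\eqref{eq:ball} to both sets. This gives $|\EE[\zeta_0\zeta_j]|+|\EE[\overline\zeta_0\overline\zeta_j]|\le n^{o(1)}p_n^2$. So the lags $|j|\ge q$, and the products of means, contribute at most $n^{-\eta/2+o(1)}\mu_n$ to $v_n$ and to $\Var F_n$. In particular $v_n\le n^{\delta+o(1)}\mu_n$, and $\delta$ may be taken arbitrarily small.

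For $|j|<q$, the bound~\eqref{eq:flip} gives $|\EE[\zeta_0\zeta_j]-\EE[\overline\zeta_0\overline\zeta_j]|\le n^{-2\delta+o(1)}p_n$. Replacing the weights $n-|j|$ in $\Var F_n$ by $n$ costs at most $n^{o(1)}m_0^2p_n$. This proves the variance formula.

For the last claim, split $[1,n]$ into stretches of length $m_0^3$ separated by gaps of length $m_0$. The sums over the gaps are independent, with total variance at most $n^{o(1)}\mu_n/m_0=o(v_n)$. The sums over the stretches are independent and bounded by $n^{o(1)}m_0^3=o(\sqrt{v_n})$. Lindeberg's theorem applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:light}}]
Apply Lemma~\ref{lem:local} with $\theta_n=0$. Then $v_n=\mu_n\Theta_n\ge\mu_n$, and $\Theta_n\le n^{o(1)}$. The variable $F_n=\overline S_n(A_n)/\sqrt{v_n}$ satisfies
\[
\sum_s\EE|F_n-F_n^{(s)}|\ \lesssim\ \frac{nm_0p_n}{\sqrt{\mu_n}}\ =\ m_0\sqrt{p_n}\,\sqrt n\ =\ o(\sqrt n)\,.
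\]
By Lemmas~\ref{lem:indep} and~\ref{lem:local}, the pair $(F_n,\Sigma_n/(\sigma n^{d+1/2}))$ converges weakly to two independent standard normal variables. Both second moments tend to $1$, so the squares are uniformly integrable and the covariance tends to $0$. Since $\delta<1/2-d$, the error in Proposition~\ref{prop:L2} is $o(\sqrt{v_n}+\lambda_nn^{d+1/2})$. Both claims follow.
\end{proof}

\section{Proof of the result in Section~\ref{sec:rect}}

\begin{lemma}[Uniform linearity in the threshold]\label{lem:unif}
Let the assumptions of Theorem~\ref{thm:light} hold, and let $n^{d-1/2}\le y_n\le n^{-c}$ for some $c>0$. Then, for every $c'>0$,
\[
\sup_{|y|\le y_n}\big|S_n(A_n+y\one)-S_n(A_n)+n\lambda_ny\big|\ =\ O_\PP\Big(n^{c'}\big(1+\sqrt{\mu_ny_n}+\mu_ny_n^2\big)\Big)\,.
\]
\end{lemma}

\begin{proof}
Use the setting of Section~\ref{app:light}, with $\delta\le c'/2$ so small that $y_n\le1/L$. For fixed $y$, the variables $\xi_t=\ind\{\bX_t-y\one\in A_n\}-\ind\{\bX_t\in A_n\}$ have a constant sign. On the event~\eqref{eq:good}, the bounds~\eqref{eq:ga},~\eqref{eq:gb} and~\eqref{eq:ball} give
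\[
\EE[\xi_t\mid\FF_{t-q}]=-y\,\dot g(\bV_t)+O(L^2y_n^2p_n)\,,\qquad\EE[\xi_t^2\mid\FF_{t-q}]\lesssim Ly_np_n\,.
\]

Freedman's inequality~\cite{Fr} concerns a martingale with increments bounded by $1$. The probability that its modulus exceeds $x$ while its predictable variation is at most $v$ is at most $2\exp(-x^2/(2v+2x))$. Apply it to each residue class modulo $q$. We get, on an overwhelming event,
\[
\Big|\sum_{t=1}^n\big(\xi_t-\EE[\xi_t\mid\FF_{t-q}]\big)\Big|\ \lesssim\ q(\log n)^2\big(1+\sqrt{L\mu_ny_n}\big)\,.
\]
By a union bound, this holds simultaneously on a grid in $[-y_n,y_n]$ that has $O(n)$ points, mesh at most $1/n$, and contains both endpoints.

By Theorem~\ref{thm:light}, $D(S_n)\le n^{o(1)}(\sqrt{\mu_n}+\mu_ny_n)$. So~\eqref{eq:gc} and~\eqref{eq:DW} give $W-n\lambda_n=O_\PP(n^\delta(\sqrt{\mu_n}+\mu_ny_n))$. This proves the bound on the grid. It extends to all $y$, because $S_n(A_n+y\one)$ is monotone in $y$ and $\lambda_n\le1$ for large $n$.
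\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rand}}]
Write $\mu_n=k\chi_n$ and $f_n=f_{X_0}(u_n)=\lambda(B_n)$. Since $n^\eta\le\mu_n\le k\le n^{1-\eta}$, Theorem~\ref{thm:light} applies to both $(A_n)$ and $(B_n)$. It gives $\theta_n\le n^{o(1)}\chi_n$, so Lemma~\ref{lem:local} applies as well.

Take a small $c>0$ and put $y_n=n^c(k^{-1/2}+n^{d-1/2})$. Let $E_A$ and $E_B$ be the suprema in Lemma~\ref{lem:unif} for $A_n$ and $B_n$. Since $nf_n\ge n^{-o(1)}k$, both $S_n(B_n)-k$ and $E_B$ are $o_\PP(nf_ny_n)$.

Put $\widehat y=X_{n-k:n}-u_n$. Then $S_n(B_n+y\one)\le k$ if and only if $y\ge\widehat y$. Taking $y=\pm y_n/2$ shows that $|\widehat y|\le y_n/2$ with probability tending to $1$. On this event, taking $y=\widehat y$ and $y\uparrow\widehat y$ gives $|S_n(B_n)-k-nf_n\widehat y|\le E_B$. Since $k\widetilde\chi_n=S_n(A_n+\widehat y\one)$, we obtain
\[
\big|k(\widetilde\chi_n-\chi_n)-(S_n(A_n)-\mu_n)+\theta_n(S_n(B_n)-k)\big|\ \le\ E_A+\theta_nE_B\,.
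\]
The right-hand side is $O_\PP(n^c(1+\sqrt{\mu_ny_n}+\mu_ny_n^2))$. We have $\mu_ny_n^2\le2n^{2c}(1+\mu_nn^{2d-1})$, and the bounds on $\mu_n$ give
\begin{equation}\label{eq:second}
1\lor\mu_nn^{2d-1}\ \le\ n^{-\eta/2}\sqrt{\mu_n}\,.
\end{equation}
So if $c$ is small enough, $E_A+\theta_nE_B=O_\PP(n^{-c}\sqrt{\mu_n})$.

Now apply Proposition~\ref{prop:L2} to both sets. The terms in $\Sigma_n$ cancel, because $\lambda(A_n)=\theta_nf_n$. The errors add up to
\[
O_\PP\Big(n^{-\delta/2}\big(\sqrt{\mu_n}+\theta_n\sqrt k\big)+\lambda(A_n)\,n^{2d+\delta}\Big)\ =\ O_\PP\big(n^{-\delta/3}\sqrt{\mu_n}\big)\,,
\]
where we used~\eqref{eq:second}. Therefore
\[
k(\widetilde\chi_n-\chi_n)\ =\ \overline S_n(A_n)-\theta_n\overline S_n(B_n)+o_\PP(\sqrt{v_n})\,,
\]
and Lemma~\ref{lem:local} gives the normal limit.

Finally, let $\chi_n\le n^{-\eta}$. The terms of $v_n$ that contain $\theta_n$ then add up to $O(n^{\eta/2}(\theta_n\mu_n+\theta_n^2k))=o(\mu_n)$. Hence $v_n\sim\mu_n\Theta_n\ge\mu_n$.
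\end{proof}

\end{document}
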